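\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,natbib,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{\mathbf{E}}}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\newcommand{\VSTAT}{\mathrm{VSTAT}}
\newcommand{\SAMPLE}{\mbox{\rm 1-STAT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}

\title{A Short Proof of the Statistical Query Lower Bound\\ for Detecting Planted Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main lower bound of Feldman, Grigorescu, Reyzin, Vempala and Xiao: for $k\le n^{1/2-\delta}$, finding or detecting a planted $k$-biclique distribution takes $n^{\Omega(\log r)}$ queries to $\VSTAT(n^2/(rk^2))$. The proof needs no statistical dimension, no pairwise correlations and no count of overlapping sets. It multiplies a query over about $\log(n/k^2)$ independent samples and applies the Cauchy--Schwarz inequality once. The only quantity to compute is the variance of a binomial random variable.

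The same argument gives their lower bounds for $1$-bit sampling algorithms and for planted dense subgraphs.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the number of statistical queries needed to find a clique hidden in a distribution over adjacency vectors. A statistical query (SQ) algorithm \citep{Kearns98} sees no samples. It chooses bounded functions and is told their expectations approximately. Many standard methods can be run in this way, so a lower bound in this model is a common form of evidence that an average-case problem is hard.

\smallskip\noindent{\bf Detecting Planted Cliques.}
The planted clique problem \citep{Jerrum92,Kucera95} asks for a $k$-clique that has been added to a random graph on $n$ vertices. Polynomial-time algorithms are known for $k=\Omega(\sqrt n)$ \citep{AKS98}, and none is known for $k\le n^{1/2-\delta}$. \citet{FGRVX}, henceforth FGRVX, introduced a bipartite version whose samples are the rows of the adjacency matrix.

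\begin{problem}\label{prob:clique}
Let $U$ be the uniform distribution on $\zo^n$. For $S\subseteq[n]$ of size $k$, let $U_S$ be $U$ conditioned on $x_i=1$ for all $i\in S$, and let
\[
D_S=(1-\eps)\,U+\eps\,U_S,\qquad \eps=k/n .
\]
The search version of the \textbf{distributional planted $k$-biclique} problem is to output $S$, given access to $D_S$. The decision version is to tell whether the input distribution is $U$ or one of the $D_S$.
\end{problem}

FGRVX proved that SQ algorithms face the same barrier at $\sqrt n$. Their proof has two parts. The first bounds query complexity in terms of a statistical dimension, which measures the average correlation within every large family of input distributions. The second estimates this dimension. It computes the correlation of $D_S$ and $D_{S'}$, identifies the worst family of each size, and sums over the possible values of $|S\cap S'|$.

The proof below does without both parts. We need to show that, for a fixed function $f$, the mean $\E_{U_S}[f]$ is rarely large when $S$ is random. The $m$th power of this mean is the mean of $f(x^1)\cdots f(x^m)$ over $m$ independent rows with the same planted set. Now hide one element of $S$ in each of $k$ blocks of $k2^m$ columns. In $m$ uniform rows, each block already has about $k\pm\sqrt k$ all-ones columns, so one more per block is hard to notice. This bounds the $m$th moment, and Markov's inequality does the rest. The blocks fit as long as $k^22^m\le n$, which accounts for both the threshold $\sqrt n$ and the $\log n$ in the exponent.

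Section~\ref{sec:defs} states the results and discusses earlier work. The whole proof of the main theorem is in Section~\ref{sec:proof}. Section~\ref{sec:apps} gives two further applications.

\section{Definitions and Overview}\label{sec:defs}

Logarithms are to base $2$ unless a base is shown. We write $\|f\|=(\E_U[f^2])^{1/2}$. Numbered results of FGRVX refer to the arXiv version of that paper.

\subsection{Statistical Algorithms}

We use two of the oracles considered by FGRVX.

\begin{definition}[$\VSTAT$ oracle]
Let $D$ be the input distribution and $t>0$. A query to $\VSTAT(t)$ is a function $h:\zo^n\to[0,1]$. The oracle may return any \emph{valid} response, that is, any $v$ with
\[
|v-a|\le\max\left\{\frac1t,\sqrt{\frac{a(1-a)}{t}}\right\},\qquad\text{where } a=\E_D[h].
\]
\end{definition}

\begin{definition}[$\SAMPLE$ oracle]
A query to $\SAMPLE$ is a function $h:\zo^n\to\zo$. The response is $h(x)$ for a fresh sample $x\sim D$.
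\end{definition}

Algorithms may be adaptive and randomized, and their running time is unrestricted. An algorithm solves a problem with probability $\alpha$ if it is correct with probability at least $\alpha$ for every admissible input distribution and every oracle that gives valid responses.

\subsection{Lower Bounds for the Planted Biclique Problem}

We prove the main lower bound of FGRVX in the following explicit form.

\begin{theorem}\label{thm:main}
Let $n\ge 2k^2$, $m=\lfloor\log(n/k^2)\rfloor$ and $r,\beta>0$. An SQ algorithm that solves either version of Problem~\ref{prob:clique} with probability $1/2+\beta$ needs at least $\beta\, r^{m/2}/3$ queries to $\VSTAT(n^2/(rk^2))$.
\end{theorem}

This contains their Theorem~2.9. Indeed, let $\delta>0$ be a constant, $k\le n^{1/2-\delta}$ and $n^{2\delta}\ge2$. Since $\lfloor y\rfloor\ge y/2$ for $y\ge1$, we have $m\ge\delta\log n$. So for $r\ge1$, success probability $2/3$ requires
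\[
\tfrac1{18}\,n^{(\delta/2)\log r}=n^{\Omega(\log r)}
\]
queries, both for search and for detection. (For $r<1$ their statement is empty.) Letting $r\to\infty$ rules out polynomially many queries to $\VSTAT(o(n^2/k^2))$. Taking $r=n^\delta$ gives $n^{\Omega(\log n)}$ queries to $\VSTAT(n^{2-\delta}/k^2)$. Taking $\beta=r^{-m/4}$ gives their Theorem~5.4 on detection with small advantage.

The next statement contains their Theorem~2.10. They derive it by simulating $\SAMPLE$ with $\VSTAT$, a step that we do not need.

\begin{theorem}\label{thm:onebit}
Let $n\ge4k^2$. An algorithm that solves the decision version of Problem~\ref{prob:clique} with probability $2/3$ needs at least $n^2/(14k^2)$ queries to $\SAMPLE$.
\end{theorem}

FGRVX also treat arbitrary edge densities.

\begin{problem}\label{prob:dense}
Let $0<q<p\le1$. The \textbf{distributional $(p,q)$-planted densest $k$-subgraph} problem is Problem~\ref{prob:clique} with the following $U$ and $U_S$. Under both, the bits are independent. Under $U$ every bit has mean $q$. Under $U_S$ the bits in $S$ have mean $p$ and the others have mean $q$.
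\end{problem}

\begin{theorem}\label{thm:dense}
Let $\Delta=1+\frac{(p-q)^2}{q(1-q)}$, $n\ge\max\{2k,\Delta k^2\}$, $m=\lfloor\log_\Delta(n/k^2)\rfloor$ and $r,\beta>0$. An SQ algorithm that solves either version of Problem~\ref{prob:dense} with probability $1/2+\beta$ needs at least $\beta(1+r/2)^{m/2}/4$ queries to $\VSTAT(n^2/(rk^2))$.
\end{theorem}

For $k\le n^{1/2-\delta}$ and $r=6(\Delta^\ell-1)$, we have $\Delta^m\ge n^\delta$ and $1+r/2\ge\Delta^\ell$. The bound is then at least $\beta n^{\delta\ell/2}/4$, which gives their Corollary~5.8. For bicliques $\Delta=2$, and the theorem gives $n^{\Omega(\log(1+r))}$ queries. This is a polynomial lower bound even for constant $r\le1$.

\subsection{Related Work}

Answering every query according to a reference distribution is the standard opening of an SQ lower bound \citep{Kearns98,BFJKMR94}, and we keep it. FGRVX then bound the number of inputs that one query can exclude by developing an argument of \citet{Szorenyi09}. More general dimensions were introduced by \citet{FPV15} and \citet{Feldman17}. The recent extension to several planted bicliques by \citet{MR26} also goes through average correlations.

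The closest work to ours is that of \citet{BBHLS21}. They bound statistical dimension through moments of pairwise correlations, which they express as norms of multi-sample likelihood ratios. For bicliques, they nearly recover the dimension bound of FGRVX from a general theorem on random restrictions. The query bound then follows from the dimension theorem of FGRVX. The device of multiplying a normalized query over independent samples is also theirs: it appears in their conversion of $\VSTAT$ algorithms into low-degree tests. \citet{CMZZ25} likewise use the $\chi^2$-divergence of a few samples as one ingredient in bounding statistical dimension. Our contribution is to show that the product device alone proves the theorem. Once the mixture weight $\eps$ is factored out and the query is replaced by its absolute deviation from its mean, all that remains is the second moment of a product of independent binomials.

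Planting one vertex per block is the partite model of \citet{BB20}, who proved an SQ bound for it by adapting the dimension calculation. \citet{CG19} bounded the first moment of $|\E_{U_S}[f]-\E_U[f]|$ for Boolean $f$, and \citet{GHPS26} bounded a truncated likelihood ratio for bicliques. These two papers concern other models of computation. Proving concentration of a single query directly, without pairwise correlations, is also the approach of \citet{DKRS23} to non-Gaussian component analysis.

\section{Planted Biclique}\label{sec:proof}

Let $m=\lfloor\log(n/k^2)\rfloor\ge1$. Since $k^22^m\le n$, we can fix disjoint blocks $B_1,\dots,B_k\subseteq[n]$, each of size $k2^m$. Throughout this section, $S$ consists of one element from each block, chosen uniformly and independently.

\subsection{Moments of a Single Function}

\begin{lemma}\label{lem:moment}
For every $f:\zo^n\to\mathbb R$, we have $\displaystyle \E_S\Big[\big|\E_{U_S}[f]\big|^m\Big]\le\sqrt e\,\|f\|^m$.
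\end{lemma}

\begin{proof}
Replacing $f$ by $|f|$, we may assume $f\ge0$. Let $X$ be a uniform $m\times n$ binary matrix with rows $x^1,\dots,x^m$, and let $F=f(x^1)\cdots f(x^m)$. Then $\E_X[F^2]=\|f\|^{2m}$. Call a column \emph{full} if all its entries are $1$, and let $N_i$ be the number of full columns in $B_i$. The $N_i$ are independent binomial variables with mean $k$ and variance less than $k$, so $\E_X[(N_i/k)^2]\le1+1/k$.

For fixed $S$, the columns in $S$ are all full with probability $2^{-mk}$. Conditioned on this event, the rows are independent samples from $U_S$. Hence
\[
\Big(\E_{U_S}[f]\Big)^m=2^{mk}\,\E_X\big[F\cdot\mathbf 1\{\text{all columns in $S$ are full}\}\big].
\]
For fixed $X$, the same event has probability $\prod_i N_i/(k2^m)$ over $S$. Averaging over $S$ and applying Cauchy--Schwarz,
\[
\E_S\Big[\Big(\E_{U_S}[f]\Big)^m\Big]
=\E_X\Big[F\cdot\prod_{i=1}^k\frac{N_i}{k}\Big]
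\le\|f\|^m\Big(1+\frac1k\Big)^{k/2}\le\sqrt e\,\|f\|^m. \qedhere
\]
\end{proof}

\subsection{Lower Bound for Statistical Query Algorithms}

Let $t=n^2/(rk^2)=1/(r\eps^2)$. We first show that a single query rarely separates $D_S$ from $U$.

\begin{lemma}\label{lem:query}
For every query $h$, the probability over $S$ that $\E_U[h]$ is an invalid response of $\VSTAT(t)$ for $D_S$ is at most $3r^{-m/2}$.
\end{lemma}

\begin{proof}
Let $\mu=\E_U[h]$, $\mu_S=\E_{D_S}[h]$ and $g=h-\mu$. We may assume $\|g\|>0$, since otherwise $\mu_S=\mu$. We have $\mu_S=(1-\eps)\mu+\eps\E_{U_S}[h]$. The function $y(1-y)$ is concave and nonnegative on $[0,1]$, and $h^2\le h$. Therefore
\begin{equation}\label{eq:mix}
\mu_S-\mu=\eps\E_{U_S}[g]\qquad\text{and}\qquad
\mu_S(1-\mu_S)\ge(1-\eps)\mu(1-\mu)\ge(1-\eps)\|g\|^2 .
\end{equation}
So the tolerance for $D_S$ is at least $\eps\sqrt{(1-\eps)r}\,\|g\|$, and $\mu$ can be invalid only if
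\begin{equation}\label{eq:bad}
\big|\E_{U_S}[g]\big|>\sqrt{(1-\eps)r}\;\|g\| .
\end{equation}
By Lemma~\ref{lem:moment} and Markov's inequality, this has probability at most $\sqrt e\,((1-\eps)r)^{-m/2}$. Finally, $(1-\eps)^m\ge1-m2^{-m}\ge1/2$ because $\eps\le2^{-m}$, and $\sqrt{2e}<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\A$ succeed with probability $1/2+\beta$ using at most $Q$ queries; we halt it if it attempts more. Consider two runs of $\A$ with the same random bits. In the \emph{null run}, each query $h$ is answered by $\E_U[h]$. In the \emph{planted run}, it is answered by $\E_U[h]$ if this is valid for $D_S$, and by $\E_{D_S}[h]$ otherwise. These are valid oracles for $U$ and $D_S$, respectively.

Once the random bits are fixed, the queries of the null run do not depend on $S$. By Lemma~\ref{lem:query} and a union bound, all their answers are valid for $D_S$ except with probability $3Qr^{-m/2}$, and then the two runs coincide. Taking probabilities over both $S$ and the random bits,
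\[
\tfrac12+\beta\le\Pr[\text{the output of the null run is correct for }D_S]+3Qr^{-m/2}.
\]
The probability on the right is at most $1/2$. In the decision version, this is because the null run must answer ``$U$'' with probability more than $1/2$. In the search version, it is because the output of the null run is independent of $S$, which is uniform over at least two sets. Hence $Q\ge\beta r^{m/2}/3$.
\end{proof}

\begin{remark}
The proof is complete. The dimension bound of FGRVX (their Theorem~5.3) has leading constant $2\delta$ inside the $\Omega(\log r)$, and this too can be recovered. In the proof of Lemma~\ref{lem:moment}, put $L_S=2^{mk}\mathbf 1\{\text{all columns in $S$ are full}\}$, $a_S=\E_X[FL_S]$ and $Z=\E_S[a_S^2]$. For each fixed $S$, we have $\E_{S'}\E_X[L_SL_{S'}]=\E_{S'}[2^{m|S\cap S'|}]\le(1+1/k)^k\le e$. Using $a_Sa_{S'}\le(a_S^2+a_{S'}^2)/2$,
\[
Z=\E_X\Big[F\cdot\E_S[a_SL_S]\Big]
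\le\|f\|^m\Big(\E_{S,S'}\Big[a_Sa_{S'}\E_X[L_SL_{S'}]\Big]\Big)^{1/2}
\le\|f\|^m\sqrt{eZ}.
\]
So the $2m$th moment $Z$ is at most $e\|f\|^{2m}$. The bound in Theorem~\ref{thm:main} then becomes $\beta r^m/(2e)$, and $m>2\delta\log n-1$.
\end{remark}

\section{Further Applications}\label{sec:apps}

\subsection{Lower Bound for $1$-bit Sampling Algorithms}

We combine Lemma~\ref{lem:moment} with the chain rule for relative entropy, as is usual in estimation under communication constraints (see, e.g., \citealp{SD15}). Relative entropy is measured in nats.

\begin{proof}[Proof of Theorem~\ref{thm:onebit}]
Take $S$ as in Section~\ref{sec:proof}; now $m\ge2$ and $\eps\le1/4$. Suppose the algorithm makes $Q$ queries. Let $P$ and $P_S$ be the laws of its transcript, including its random bits, on inputs $U$ and $D_S$. Their total variation distance is at least $1/3$, so $\KL(P\|P_S)\ge2/9$ by Pinsker's inequality.

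By the chain rule, $\KL(P\|P_S)$ is the expectation under $P$ of a sum over the queries. In the notation of Lemma~\ref{lem:query}, a query $h$ contributes the relative entropy between Bernoulli variables of means $\mu$ and $\mu_S$. This is $0$ if $h$ is constant. Otherwise it is at most their $\chi^2$-divergence, which by \eqref{eq:mix} satisfies
\[
\frac{(\mu-\mu_S)^2}{\mu_S(1-\mu_S)}\le\frac{\eps^2}{1-\eps}\cdot\frac{(\E_{U_S}[g])^2}{\|g\|^2}.
\]
By Lemma~\ref{lem:moment} and Jensen's inequality, the last fraction has mean at most $e^{1/m}\le\sqrt e$ over $S$. As $P$ does not depend on $S$, we obtain $2/9\le\E_S[\KL(P\|P_S)]\le3\eps^2Q$. Thus $Q\ge n^2/(14k^2)$.
\end{proof}

\subsection{Planted Densest Subgraph}

Two changes are needed. Full columns are replaced by likelihood ratios. To handle small $r$, we also shift the query by a constant, as in the proof of Cantelli's inequality.

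\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Choose $S$ from $k$ disjoint blocks of size $w=\lfloor n/k\rfloor$. Then $w\ge2$ and $w\ge k\Delta^m-1\ge k(\Delta^m-1)$. Let $X$ have $m$ independent rows drawn from $U$. Let $L_c$ be the probability of column $c$ of $X$ under independent $p$-biased bits, divided by its probability under independent $q$-biased bits. The $L_c$ are independent, with mean $1$ and second moment $\big(\frac{p^2}q+\frac{(1-p)^2}{1-q}\big)^m=\Delta^m$. With $F$ as before, $(\E_{U_S}[f])^m=\E_X[F\prod_{c\in S}L_c]$. Averaging over $S$ turns the product into $\prod_i\big(\frac1w\sum_{c\in B_i}L_c\big)$. Its factors are independent, and each has second moment $1+(\Delta^m-1)/w\le1+1/k$. So Lemma~\ref{lem:moment} holds in this setting.

The derivation of \eqref{eq:bad} is unchanged. Put $s=r/2\le(1-\eps)r$ and $f_\pm=1\pm\sqrt s\,g/\|g\|$, so that $\|f_\pm\|^2=1+s$. If \eqref{eq:bad} holds, then $\E_{U_S}[f_\pm]>1+s$ for one of the two signs. By Lemma~\ref{lem:moment} and Markov's inequality, this has probability at most $2\sqrt e\,(1+s)^{-m/2}<4(1+r/2)^{-m/2}$. Use this bound in place of Lemma~\ref{lem:query} in the proof of Theorem~\ref{thm:main}.
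\end{proof}

\appendix

\section{The General Bound from Statistical Dimension}

Nothing above uses the general dimension theorem of FGRVX (their Theorems~2.7 and~3.2). For completeness we include a brief proof. The Cauchy--Schwarz step is theirs, following \citet{Szorenyi09}. We only shorten the treatment of the tolerance, which also improves their $\VSTAT(1/(3\gamma))$ to $\VSTAT(1/(2\gamma))$.

Fix a reference distribution $D$ on any domain. For a finite family $A$ of distributions with densities relative to $D$, put $\hat D_i=D_i/D-1$ and
\[
\rho(A)=\frac1{|A|^2}\sum_{D_i,D_j\in A}\big|\E_D[\hat D_i\hat D_j]\big| .
\]

\begin{theorem}
Let $\D$ be a finite family of inputs to a search problem, and let $\gamma,d>0$ and $\eta<1$. For each solution $z$, let $\D_z$ be the set of inputs in $\D$ for which $z$ is wrong. Suppose that $|\D_z|\ge(1-\eta)|\D|$, and that $\rho(A)\le\gamma$ for every $A\subseteq\D_z$ with $|A|\ge|\D_z|/d$. Then success probability $\alpha>\eta$ requires at least $d(\alpha-\eta)/(1-\eta)$ queries to $\VSTAT(1/(2\gamma))$.
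\end{theorem}

\begin{proof}
Let $t=1/(2\gamma)$, and suppose that the algorithm makes $Q<d$ queries. Fix its random bits, answer each query by its mean under $D$, and let $z$ be the output. Consider a query $h$ of this run, with mean $\mu$ and variance $\sigma^2$ under $D$, and mean $\mu_i$ under $D_i$. Let $A$ be the set of $D_i\in\D_z$ for which $\mu$ is invalid. For $D_i\in A$, both $\mu_i(1-\mu_i)$ and $|\mu_i-\mu|$ are less than $t(\mu_i-\mu)^2$, so
\[
\sigma^2\le\mu(1-\mu)\le\mu_i(1-\mu_i)+|\mu_i-\mu|<(\mu_i-\mu)^2/\gamma .
\]
Let $s_i$ be the sign of $\mu_i-\mu$. If $A$ is nonempty, then
\[
\sigma\sqrt\gamma<\frac1{|A|}\sum_{D_i\in A}|\mu_i-\mu|
=\E_D\Big[(h-\mu)\cdot\frac1{|A|}\sum_{D_i\in A}s_i\hat D_i\Big]\le\sigma\sqrt{\rho(A)} .
\]
Hence $|A|<|\D_z|/d$. Use the oracle that answers with the mean under $D$ whenever this is valid. By a union bound over the queries, the algorithm outputs the wrong answer $z$ on at least a $(1-\eta)(1-Q/d)$ fraction of $\D$. Averaging over the random bits gives $1-\alpha\ge(1-\eta)(1-Q/d)$, which is the claim.
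\end{proof}

\end{document}
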